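\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oo}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\de}{\partial}
\newcommand{\ol}{\overline}

\begin{document}

\title{Algebraic Darboux coordinates and exact symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be an exact algebraic symplectic form. We ask whether it can be written as
$$
\om=dp_1\wedge dq_1+\dots+dp_n\wedge dq_n
$$
with algebraic functions $p_i,q_i$, that is, whether Darboux's theorem holds for $\om$ in the \'etale topology at a general point. We prove that this property is preserved under specialization. We deduce that a very general closed $2$-form on $\C^{2n}$ with coefficients of degree at most $e$ has it if and only if $n=1$, or $e=0$, or $(n,e)=(2,1)$. We also classify up to \'etale equivalence an infinite-dimensional family of everywhere non-degenerate polynomial forms on $\C^{2n}$. It follows that for $n\geq 2$ exact symplectic forms admit no finite-dimensional family of \'etale normal forms.
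\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex algebraic variety of dimension $2n$, and let $\om$ be a closed algebraic $2$-form on $X$. By Darboux's theorem, near any point where $\om$ is non-degenerate there are holomorphic functions such that
\begin{equation}\label{darboux}
\om=\sum_{i=1}^n dp_i\wedge dq_i .
\end{equation}
We call $\om$ \emph{\'etale standard} if, near some point, the $p_i$'s and the $q_i$'s can be chosen algebraic over the function field $\C(X)$.

It is well known that Darboux's theorem fails in the algebraic category (see for instance the comments in \cite[Section 5]{BBJ}, where an algebraic Darboux theorem is proved for negatively shifted forms). The usual reason is cohomological. If (\ref{darboux}) holds over a finite extension of $\C(X)$, then by taking the trace of $\sum p_i\,dq_i$ we see that $\om$ is the differential of a rational $1$-form. This excludes the form $d\log x\wedge d\log y$, as well as the holomorphic $2$-forms on abelian and K3 surfaces.

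The problem we deal with is whether exactness is the only obstruction. The basic case is that of polynomial forms on $\C^{2n}$, which are exact as soon as they are closed.

\smallskip
The existence of \emph{rational} Darboux coordinates has been studied at length, as the Poisson version of the Gelfand--Kirillov problem \cite{GK}, starting with Vergne \cite{Vergne}. The work closest to ours belongs to this line. Alev and Dumas \cite{AD} and Richard \cite{Richard} distinguish the skew fields of fractions of quantized Weyl algebras from the classical ones. Goodearl and Launois \cite{GL} separate Poisson fields by means of the constants of the form $\{f,g\}/fg$, which they compute from leading terms. These results concern birational isomorphisms and special brackets, given by a finite matrix of constants. To our knowledge, neither the case of a general polynomial form nor the size of the \'etale classification has been determined.

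\medskip
Let $V_{n,e}$ be the vector space of closed $2$-forms on $\C^{2n}$ whose coefficients are polynomials of degree at most $e$. Our first result settles the problem for these spaces, in every dimension and degree.

\begin{theorem}\label{main1}
Let $n\geq 1$ and $e\geq 0$.
\begin{itemize}
\item[(i)] If $n=1$, or $e=0$, or $(n,e)=(2,1)$, then every generically non-degenerate form in $V_{n,e}$ is \'etale standard.
\item[(ii)] In all the other cases a very general form in $V_{n,e}$ is not \'etale standard. Moreover, $V_{n,e}$ contains an everywhere non-degenerate form with integer coefficients which is not \'etale standard.
\end{itemize}
\end{theorem}

The invariant of \cite{GL} vanishes for a very general form (Remark \ref{blind}). The main step is therefore to show that the existence of algebraic Darboux coordinates passes to the limit in a family (Theorem \ref{specialization}). This statement is analogous to the specialization of rationality \cite{KT}, but the proof is of a different nature. The coordinates themselves need not have a limit. We take instead the limit of the Lagrangian fibration given by $q_1,\dots,q_n$, and then we rebuild the conjugate functions.

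\medskip
The limits we use belong to a family which can be classified completely. Let $x_1,y_1,\dots,x_n,y_n$ be coordinates on $\C^{2n}$ and let $h\colon\C^{2n}\to\C^n$ be the map with components $h_i=x_iy_i$. For any closed polynomial $2$-form $B$ on $\C^n$ we set
$$
\om_B:=\sum_{i=1}^n dx_i\wedge dy_i+h^*B .
$$
We say that two forms are \emph{\'etale equivalent} if they have a common pullback under \'etale maps (Definition \ref{def}).

\begin{theorem}\label{main2}
The form $\om_B$ is everywhere non-degenerate, and it is the pullback of the standard form by a holomorphic automorphism of $\C^{2n}$. Two forms $\om_B$ and $\om_{B'}$ are \'etale equivalent if and only if $B'=\varphi^*B$ for an affine automorphism $\varphi$ of $\C^n$ with linear part in $GL_n(\Q)$.
\end{theorem}

In particular $\om_B$ is \'etale standard only for $B=0$. When $B$ is constant, the bracket of $\om_B$ is the semiclassical limit of a quantized Weyl algebra, and the theorem is a direct adaptation of the arguments of \cite{AD,Richard,GL}. We borrow their use of leading terms. The new feature is that the whole polynomial form $B$ can be recovered. Thus, already on $\C^4$, the \'etale classification of exact forms depends on an arbitrary polynomial in two variables.

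Our methods leave one case of the general problem open, namely that of exact forms with non-polynomial coefficients on surfaces (Remark \ref{open}).

\subsection*{Plan of the paper}
In Section 1 we characterize \'etale standard forms by means of Lagrangian fibrations, and we prove part (i) of Theorem \ref{main1}. Section 2 contains the specialization theorem. In Section 3 we study the forms $\om_B$ and prove Theorem \ref{main2}. In Section 4 we complete the proof of Theorem \ref{main1} and we treat very general exact forms on arbitrary varieties. The last section discusses normal forms and the theorems of Moser and Weinstein.

\subsection*{Notation}
Varieties are irreducible and, unless otherwise stated, defined over $\C$. A property holds for a \emph{very general} point if it holds outside a countable union of proper subvarieties. A $2$-form is \emph{exact} if it is the differential of a rational $1$-form. We write $\ol K$ for an algebraic closure of a field $K$. In characteristic zero, derivations of $K$ extend uniquely to $\ol K$.

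A closed, generically non-degenerate $2$-form $\om$ on a variety with function field $K$ defines a Poisson bracket on $\ol K$. We normalize it by
\begin{equation}\label{convention}
\iota_{\{\,\cdot\,,g\}}\,\om=dg ,
\end{equation}
so that $\{p_i,q_j\}=\delta_{ij}$ when (\ref{darboux}) holds.

\section{Lagrangian fibrations and Darboux coordinates}

\begin{definition}\label{def}
Let $\om$ and $\om'$ be closed, generically non-degenerate $2$-forms on smooth varieties $X$ and $X'$, over an algebraically closed field $k$ of characteristic zero. They are \emph{\'etale equivalent} if there are a non-empty variety $Y$ and \'etale maps $f\colon Y\to X$ and $f'\colon Y\to X'$ with $f^*\om=f'^*\om'$. The form $\om$ is \emph{\'etale standard} if it is \'etale equivalent to the form $\sum dx_i\wedge dy_i$ on affine space.
\end{definition}

In other words, $\om$ and $\om'$ are \'etale equivalent if they correspond under a $k$-isomorphism $\ol{k(X)}\cong\ol{k(X')}$, and $\om$ is \'etale standard if (\ref{darboux}) has a solution in $\ol{k(X)}$. For an exact form, one can ignore the brackets between the $p_i$'s.

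\begin{lemma}\label{criterion}
Let $\om$ be an exact, generically non-degenerate $2$-form on a variety of dimension $2n$ with function field $K$. Then $\om$ is \'etale standard if and only if there are $p_1,\dots,p_n,q_1,\dots,q_n\in\ol K$ such that
\begin{equation}\label{half}
\{q_i,q_j\}=0,\qquad \{p_i,q_j\}=\delta_{ij}\qquad\text{for all } i,j.
\end{equation}
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, if (\ref{half}) holds, the matrix of the brackets of the $2n$ functions is invertible, so they form a transcendence basis of $\ol K$. In these coordinates $\{\,\cdot\,,q_j\}=\de/\de p_j$. By (\ref{convention}), the closed form $\beta:=\om-\sum dp_i\wedge dq_i$ is annihilated by every $\de/\de p_j$. Hence $\beta=\sum_{i<j}b_{ij}\,dq_i\wedge dq_j$, and $d\beta=0$ gives $\de b_{ij}/\de p_l=0$. So the $b_{ij}$'s are algebraic over $\C(q_1,\dots,q_n)$.

Let $T$ be a smooth variety whose function field is generated by the $q_i$'s and the $b_{ij}$'s, and on which $\beta$ is regular. As $\om$ is exact, there is an \'etale map $Y\to\C^n\times T$, with first component $(p_1,\dots,p_n)$, such that $\beta$ has a regular primitive on $Y$. A general fibre of $Y\to\C^n$ is non-empty and \'etale over $T$. Restricting the primitive to it, we see that $\beta$ becomes exact over a finite extension of $\C(T)$. Thus $\beta=d(\sum a_i\,dq_i)$ with $a_i\in\ol{\C(T)}\subset\ol K$, and $\om=\sum d(p_i+a_i)\wedge dq_i$.
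\end{proof}

\begin{proposition}\label{planes}
Let $\om\in V_{n,e}$ be generically non-degenerate. Suppose that a general point of $\C^{2n}$ lies on an affine $n$-plane to which $\om$ restricts as zero. Then $\om$ is \'etale standard.
\end{proposition}

\begin{proof}
The $n$-planes on which $\om$ vanishes form a closed subset of the variety of affine $n$-planes, and those of one of its components sweep out a dense subset of $\C^{2n}$. So there are a smooth variety $T$ and a dominant map
$$
\phi\colon T\times\C^n\longrightarrow\C^{2n},\qquad \phi(t,u)=a_0(t)+\sum_{l=1}^n u_l\,a_l(t),
$$
which embeds each $\{t\}\times\C^n$ as one of these planes. Choose a point $(t,u)$ where $d\phi$ is surjective. As $d\phi$ is injective on the second factor, we can replace $T$ by a smooth $n$-dimensional subvariety through $t$, keeping $d\phi$ surjective at $(t,u)$. Then $\phi$ is generically \'etale. We may assume that $T$ is affine, with \'etale coordinates $q_1,\dots,q_n$.

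The form $\phi^*\om$ is polynomial in $u$ and vanishes on the fibres over $T$. Hence, modulo the terms in $dq_i\wedge dq_j$, it equals $\sum_j\eta_j\wedge dq_j$, with $\eta_j\in\bigoplus_l\oo(T)[u]\,du_l$. Since $\om$ is closed, each $\eta_j$ is closed along the fibres. By the polynomial Poincar\'e lemma it is the differential along the fibres of some $p_j\in\oo(T)[u]$. Therefore
$$
\phi^*\om=\sum_j dp_j\wedge dq_j+\sum_{i<j}b_{ij}\,dq_i\wedge dq_j
$$
for some functions $b_{ij}$. By non-degeneracy the $p_j$'s and the $q_j$'s form a transcendence basis, and $\{\,\cdot\,,q_j\}=\de/\de p_j$ by (\ref{convention}). So (\ref{half}) holds. A closed polynomial form is exact, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, part (i)]
The case $e=0$ is linear algebra. For $n=1$ the hypothesis of Proposition \ref{planes} holds trivially.

Let $(n,e)=(2,1)$ and fix $x\in\C^4$. The planes through $x$ are parametrized by the Grassmannian $G(2,4)$, with tautological subbundle $S$. The restriction of $\om$ to a plane is an affine function times a constant $2$-form. Hence $\om$ defines a section of the rank $3$ bundle $E=(\oo\oplus S^\vee)\otimes\det S^\vee$. In terms of Schubert classes,
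$$
c_3(E)\cdot\sigma_1=\sigma_1^2\,(\sigma_{1,1}+2\sigma_1^2)=5 .
$$
So $c_3(E)\neq0$ and every section of $E$ has a zero. We conclude again by Proposition \ref{planes}.
\end{proof}

\section{Specialization}

\begin{theorem}\label{specialization}
Let $T$ be a smooth curve and let $0\in T$. Let $\mathcal X\to T$ be a smooth morphism of relative dimension $2n$, with geometrically irreducible fibres, and let $\om$ be a relative closed $2$-form on $\mathcal X$. Suppose that
\begin{itemize}
\item[(i)] the restriction $\om_0$ of $\om$ to the fibre $X_0$ is exact and generically non-degenerate,
\item[(ii)] the restriction of $\om$ to the generic fibre is \'etale standard over $\ol{\C(T)}$.
\end{itemize}
Then $\om_0$ is \'etale standard.
\end{theorem}

\begin{proof}
We are free to replace $T$ by a finite cover, with a chosen point over $0$. So we may assume that the Darboux coordinates $p_i,q_i$ given by (ii) lie in a finite extension $L_1$ of $\C(\mathcal X)$. Extend to $L_1$ the order of vanishing along $X_0$, and call this valuation $v$. By Abhyankar's lemma \cite[Expos\'e X, Lemme 3.6]{SGA}, after a further cover of $T$ we may assume that $v$ is unramified over $\C(\mathcal X)$. Then a local parameter $s$ of $T$ at $0$ is a uniformizer for $v$.

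Let $L$ be the algebraic closure of $L_1$ in its completion, and let $\oo\subset L$ be the valuation ring. It is a henselian discrete valuation ring with uniformizer $s$, and its residue field $L_0$ is a finite extension of $\C(X_0)$. We denote by $\bar f$ the residue of $f\in\oo$.

Choose relative \'etale coordinates at the generic point of $X_0$. The corresponding partial derivatives preserve $\oo$, because $\oo$ is unramified over the local ring of $\mathcal X$ at this point. By (i), the inverse of the matrix of $\om$ has entries in $\oo$. Hence the bracket of $\om$, which is $\C(T)$-bilinear, preserves $\oo$ and induces on $L_0$ the bracket of $\om_0$.

\smallskip
We first take the limit of the fibration. Let $F$ be the algebraic closure of $\C(T)(q_1,\dots,q_n)$ in $L$, and let $F_0\subset L_0$ be its residue field. We have
\begin{equation}\label{onF}
\{f,g\}=0,\qquad \{p_j,f\}=\de f/\de q_j\qquad\text{for all } f,g\in F .
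\end{equation}
The extensions $\C(T)\subset F$ and $F\subset L$ have transcendence degree $n$. So the residual extensions $\C\subset F_0$ and $F_0\subset L_0$ have transcendence degree at most $n$. As $L_0$ has transcendence degree $2n$ over $\C$, that of $F_0$ is exactly $n$.

Moreover, $F_0$ is algebraically closed in $L_0$. Indeed, let $r\in L_0$ be algebraic over $F_0$, and lift its minimal polynomial to a monic polynomial over $F\cap\oo$. By Hensel's lemma the latter has a root in $\oo$ with residue $r$, and this root belongs to $F$.

Choose $q'_1,\dots,q'_n\in F\cap\oo$ whose residues form a transcendence basis of $F_0$. They form a transcendence basis of $F$ over $\C(T)$, so we can define
$$
p'_i:=\sum_{j=1}^n\frac{\de q_j}{\de q'_i}\,p_j .
$$
By (\ref{onF}) and the chain rule,
\begin{equation}\label{primed}
\{q'_i,q'_j\}=0,\qquad \{p'_i,q'_j\}=\delta_{ij}.
\end{equation}

\smallskip
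We now remove the poles of the $p'_i$'s. Suppose that $v(p'_i)=-m<0$, and let $r\in L_0$ be the residue of $s^mp'_i$. From (\ref{primed}) we get $\{r,\bar q'_j\}=0$ for all $j$. The differentials $d\bar q'_1,\dots,d\bar q'_n$ span an isotropic subspace of $\Omega^1_{L_0/\C}$ of half the dimension, which is therefore its own orthogonal. So $dr$ lies in this span. This means that $r$ is algebraic over $F_0$, and hence $r\in F_0$.

Let $f\in F\cap\oo$ be a lift of $r$, and replace $p'_i$ by $p'_i-s^{-m}f$. The relations (\ref{primed}) still hold, and $v(p'_i)$ has increased. After finitely many steps all the $p'_i$'s lie in $\oo$. Then the residues $\bar p'_i,\bar q'_i\in L_0$ satisfy (\ref{half}). As $\om_0$ is exact, it is \'etale standard by Lemma \ref{criterion}.
\end{proof}

\section{The forms $\om_B$ and their classification}

Let $B=\sum_{i<j}b_{ij}\,dh_i\wedge dh_j$ be a closed polynomial $2$-form on $\C^n$, and set $b_{ji}=-b_{ij}$, $b_{ii}=0$. The function field of $\C^{2n}$ is $K=\C(h_1,\dots,h_n,y_1,\dots,y_n)$, and in these coordinates
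\begin{equation}\label{omegaB}
\om_B=\sum_{i=1}^n dh_i\wedge\frac{dy_i}{y_i}+B .
\end{equation}

\begin{proposition}\label{holomorphic}
The form $\om_B$ is the pullback of $\sum dx_i\wedge dy_i$ by a holomorphic automorphism of $\C^{2n}$. In particular it is everywhere non-degenerate.
\end{proposition}

\begin{proof}
As $B$ is closed, there are polynomials $\ell_i(h)$ such that $B=\sum dh_i\wedge d\ell_i$. Set $X_i=x_ie^{-\ell_i(h)}$ and $Y_i=y_ie^{\ell_i(h)}$. Since $X_iY_i=h_i$, this map is an automorphism, whose inverse is obtained by changing the sign of the $\ell_i$'s. Finally,
$$
\sum dX_i\wedge dY_i=\sum dh_i\wedge\Big(\frac{dy_i}{y_i}+d\ell_i\Big)=\om_B .\qedhere
$$
\end{proof}

Let $\de_i=\de/\de h_i$ and $E_i=y_i\,\de/\de y_i$, taken in the coordinates $(h,y)$. For $\alpha\in\Q^n$ we write $\de_\alpha=\sum\alpha_i\de_i$. By (\ref{omegaB}), the contractions of $\om_B$ with $-E_j$ and with $\de_j+\sum_l b_{jl}E_l$ are $dh_j$ and $dy_j/y_j$ respectively. Hence
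\begin{equation}\label{bracket}
\{f,g\}=\sum_i\big(\de_if\,E_ig-E_if\,\de_ig\big)-\sum_{i,j}b_{ij}\,E_if\,E_jg ,
\end{equation}
and in particular
\begin{equation}\label{relations}
\{h_i,h_j\}=0,\qquad\{h_i,y_j\}=\delta_{ij}\,y_j,\qquad\{y_i,y_j\}=-b_{ij}(h)\,y_iy_j .
\end{equation}

To deal with algebraic functions we use generalized power series. Order $\Q^n$ lexicographically. For a field $F$, let $F((y^{\Q^n}))$ be the field of the series $\sum_\alpha a_\alpha y^\alpha$ with coefficients in $F$ and well-ordered support in $\Q^n$. Let $v$ be the valuation given by the least exponent. If $F$ is algebraically closed, so is $F((y^{\Q^n}))$ \cite{MacLane}. We need two elementary lemmas.

\begin{lemma}\label{logder}
Let $a,a'$ be non-zero algebraic functions of $t_1,\dots,t_n$. If
$$
\frac1a\frac{\de a}{\de t_i}-\frac1{a'}\frac{\de a'}{\de t_j}
$$
is a polynomial, then it is zero.
\end{lemma}

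\begin{proof}
Embed $\ol{\C(t)}$ in $\C((\tau^{\Q^n}))$, where $\tau_i=1/t_i$. The derivation $t_i\,\de/\de t_i$ acts term by term, so it does not decrease $v$. Hence $v(a^{-1}\de a/\de t_i)\geq v(\tau_i)>0$, and likewise for the second term. On the other hand, a non-zero polynomial in $t$ has $v\leq0$.
\end{proof}

\begin{lemma}\label{subalgebra}
A $\C$-subalgebra $R\subset\C[t_1,\dots,t_n]$ which is stable under all partial derivatives is generated by linear forms.
\end{lemma}

\begin{proof}
After a linear change of variables, the linear forms in $R$ are spanned by $t_1,\dots,t_r$. Let $R'=\C[t_1,\dots,t_r]$, and suppose that $f\in R\smallsetminus R'$ has minimal degree. Then all the partial derivatives of $f$ lie in $R'$. For $j>r$ and any $i$ we get $\de^2f/\de t_i\de t_j=0$, so $c_j=\de f/\de t_j$ is a constant. Hence $f-\sum_{j>r}c_jt_j\in R'$. Therefore the linear form $\sum_{j>r}c_jt_j$ lies in $R$, and so it is zero. This gives $f\in R'$, a contradiction.
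\end{proof}

\begin{proposition}\label{recover}
If $\om_B$ and $\om_{B'}$ are \'etale equivalent, then $B'=\varphi^*B$ for an affine map $\varphi\colon\C^n\to\C^n$ whose linear part is a rational matrix, possibly singular.
\end{proposition}

\begin{proof}
Consider on $\ol K$ the bracket (\ref{bracket}) of $\om_B$. By hypothesis there is a transcendence basis $h'_1,\dots,h'_n,y'_1,\dots,y'_n$ of $\ol K$ which satisfies the relations (\ref{relations}) for $B'$.

Let $F=\ol{\C(h)}$ and embed $\ol K$ in $F((y^{\Q^n}))$ over $K$. The derivations $\de_i$ and $E_i$ extend term by term to this field. They induce on $\ol K$ their unique extensions, and they do not decrease $v$. For a series $f$ with $v(f)\geq0$, let $\rho(f)\in F$ be the coefficient of $y^0$. Then $\rho$ is a ring homomorphism, $\rho(\de_if)=\de_i\rho(f)$ and $\rho(E_if)=0$.

Let $a_jy^{\alpha_j}$ be the leading term of $y'_j$, with $a_j\in F\smallsetminus\{0\}$ and $\alpha_j\in\Q^n$. The logarithmic derivatives of $y'_j$ have $v\geq0$, and
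$$
\rho(E_iy'_j/y'_j)=(\alpha_j)_i,\qquad \rho(\de_iy'_j/y'_j)=\de_ia_j/a_j .
$$
From (\ref{bracket}) we draw two consequences. Firstly, the derivation $D_j=\{\,\cdot\,,y'_j\}/y'_j$ does not decrease $v$, and
\begin{equation}\label{first}
\rho(D_jf)=\de_{\alpha_j}\rho(f)\qquad\text{whenever } v(f)\geq0 .
\end{equation}
Secondly, the element $b'_{ij}(h')=-\{y'_i,y'_j\}/y'_iy'_j$ has $v\geq0$, and
\begin{equation}\label{second}
\rho\big(b'_{ij}(h')\big)=B(\alpha_i,\alpha_j)+\frac{\de_{\alpha_i}a_j}{a_j}-\frac{\de_{\alpha_j}a_i}{a_i}.
\end{equation}

Let $R\subset\C[t_1,\dots,t_n]$ be the subalgebra of the polynomials $P$ such that $v(P(h'))\geq0$. It contains the $b'_{ij}$'s. By (\ref{relations}) we have $D_j(P(h'))=(\de P/\de t_j)(h')$, so $R$ is stable under partial derivatives. By Lemma \ref{subalgebra} it is generated by independent linear forms $u_1,\dots,u_r$.

The elements $a_j$ and $\rho(u_l(h'))$ generate a finite extension of $\C(h)$. Embed it in the field of germs of meromorphic functions at a general point $c\in\C^n$. Then these elements are holomorphic at $c$, and the $a_j$'s do not vanish there. Set
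$$
\psi(t)=c+t_1\alpha_1+\dots+t_n\alpha_n .
$$
By (\ref{first}), the function $\rho(u_l(h'))\circ\psi$ has the same partial derivatives as $u_l$. As the $u_l$'s are independent, there is $t^0\in\C^n$ such that this function equals $u_l(t+t^0)$ for every $l$. It follows that $\rho(P(h'))\circ\psi=P(t+t^0)$ for every $P\in R$.

Now compose (\ref{second}) with $\psi$. The germs $\tilde a_j=a_j\circ\psi$ are non-zero algebraic functions of $t$, and we obtain
$$
b'_{ij}(t+t^0)-(\psi^*B)\Big(\frac{\de}{\de t_i},\frac{\de}{\de t_j}\Big)
=\frac1{\tilde a_j}\frac{\de\tilde a_j}{\de t_i}-\frac1{\tilde a_i}\frac{\de\tilde a_i}{\de t_j}.
$$
The left-hand side is a polynomial, so it vanishes by Lemma \ref{logder}. The statement holds with $\varphi(t)=\psi(t-t^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is Proposition \ref{holomorphic}.

Suppose that $B'=\varphi^*B$, where $\varphi(t)=c+At$ and $A\in GL_n(\Q)$. Define in $\ol K$ the elements $h'=\varphi^{-1}(h)$ and $y'_j=\prod_iy_i^{A_{ij}}$. Then $\sum dh'_j\wedge dy'_j/y'_j=\sum dh_i\wedge dy_i/y_i$. By (\ref{omegaB}), in the coordinates $(h',y')$ the form $\om_B$ becomes $\om_{B'}$.

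Conversely, suppose that the two forms are \'etale equivalent. Let
$$
N(B):=\{w\in\Q^n\mid\iota_wB=0\},
$$
and let $\pi$ be the projection of $\C^n$ onto $\C^n/(N(B)\otimes\C)$. Since $B$ is closed, it is invariant under the translations in $N(B)\otimes\C$, so it is a pullback by $\pi$. By Proposition \ref{recover} we have $B'=\varphi^*B$, with $\varphi(t)=c+At$ and $A$ rational. The preimage of $N(B)$ under $A\colon\Q^n\to\Q^n$ is contained in $N(B')$. Hence
$$
n-\dim N(B')\ \leq\ \operatorname{rank}(\pi A)\ \leq\ n-\dim N(B).
$$
Exchanging the roles of $B$ and $B'$, we see that these are equalities. So $\pi A$ is surjective, and there is $A_1\in GL_n(\Q)$ with $\pi A_1=\pi A$. The automorphism $\varphi_1(t)=c+A_1t$ satisfies $\pi\varphi_1=\pi\varphi$, and therefore $\varphi_1^*B=\varphi^*B=B'$.
\end{proof}

\begin{example}\label{examples}
Let $n\geq2$ and $B=dh_1\wedge dh_2$. By Theorem \ref{main2}, the everywhere non-degenerate form
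$$
\om_{\mathrm{quad}}=\sum_{i=1}^ndx_i\wedge dy_i+d(x_1y_1)\wedge d(x_2y_2)\ \in V_{n,2}
$$
is not \'etale standard. If $n\geq3$, consider the polynomial automorphism which replaces $x_3$ by $x_3+x_1y_1$ and $y_3$ by $y_3-x_2y_2$. The pullback of $\om_{\mathrm{quad}}$ is
$$
\om_{\mathrm{lin}}=\sum_{i=1}^ndx_i\wedge dy_i+d(x_1y_1)\wedge dy_3+d(x_2y_2)\wedge dx_3\ \in V_{n,1}.
$$
So this form too is everywhere non-degenerate and is not \'etale standard.
\end{example}

\section{Very general exact forms}

Let $V$ be a finite-dimensional space of closed $2$-forms on a smooth variety $X$. Fix a basis of $V$, and a countable field $k_0\subset\C$ over which $X$ and this basis are defined. We call a form in $V$, or in $V\otimes\C(s)$, \emph{generic} if its coordinates are algebraically independent over $k_0$. A very general element of $V$ is generic.

\begin{lemma}\label{generic}
If a generic form $\om\in V$ is \'etale standard, then every generic form $\om(s)\in V\otimes\C(s)$ is \'etale standard over $\ol{\C(s)}$.
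\end{lemma}

\begin{proof}
The fields $\C$ and $\ol{\C(s)}$ are algebraically closed and have the same infinite transcendence degree over $k_0$. So there is a $k_0$-isomorphism between them which sends the coordinates of $\om$ to those of $\om(s)$. It carries a solution of (\ref{darboux}) for $\om$ to one for $\om(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, part (ii)]
Either $n\geq2$ and $e\geq2$, or $n\geq3$ and $e=1$. Set $\om_0=\om_{\mathrm{quad}}$ in the first case and $\om_0=\om_{\mathrm{lin}}$ in the second. By Example \ref{examples}, this form proves the last assertion.

Take $V=V_{n,e}$ and $k_0=\Q$, and suppose that a generic $\om\in V$ is \'etale standard. The form $\om(s)=\om_0+s\,\om$ is generic, so it is \'etale standard by Lemma \ref{generic}. By Theorem \ref{specialization}, applied to the projection $\C\times\C^{2n}\to\C$, the form $\om_0$ is \'etale standard. This is a contradiction.
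\end{proof}

\begin{remark}\label{blind}
For a general $\om\in V_{n,e}$ the part of top degree is generically non-degenerate. Hence $\deg\{f,g\}\leq\deg f+\deg g-e-2$ for all rational functions $f,g$, and $\{f,g\}/fg$ is never a non-zero constant. So the relation $\{y_1,y_2\}=-y_1y_2$, which obstructs $\om_{\mathrm{quad}}$, appears only in the limit.
\end{remark}

The same conclusion holds on any variety of dimension $2n\geq4$, for any sufficiently large space of exact forms.

\begin{theorem}\label{anyvariety}
Let $X$ be a smooth variety of dimension $2n\geq4$, and let $z$ be a system of \'etale coordinates centred at a point $x\in X$. Let $V$ be a finite-dimensional space of exact regular $2$-forms on $X$, whose Taylor polynomials of order two at $x$ fill up $V_{n,2}$. Then a very general form in $V$ is not \'etale standard.
\end{theorem}

\begin{proof}
Shrinking $X$, we may assume that $z\colon X\to\C^{2n}$ is \'etale and that $z^{-1}(0)=\{x\}$. The variety
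$$
\mathcal X=\{(s,u,x')\in\C\times\C^{2n}\times X\mid z(x')=su\}
$$
is \'etale over $\C\times\C^{2n}$, hence smooth over the $s$-line. Its fibre is $X$ for $s\neq0$, and it is $\C^{2n}$, with coordinates $u$, for $s=0$.

Choose $\eta_0,\eta_2\in V$ whose Taylor polynomials of order two are the constant part and the quadratic part of $\om_{\mathrm{quad}}$ respectively. Take $k_0$ so large that they are defined over it. Suppose that a generic $\om\in V$ is \'etale standard, and set
$$
\om(s)=s^{-2}\eta_0+s^{-4}\eta_2+\om .
$$
This form is generic, so it is \'etale standard by Lemma \ref{generic}. Along the fibres of $\mathcal X$ we have $dz=s\,du$, and a function on $X$ which vanishes to order three at $x$ becomes divisible by $s^3$. Hence $\om(s)$ is a regular relative form on $\mathcal X$, and its restriction to $s=0$ is $\om_{\mathrm{quad}}$. This contradicts Theorem \ref{specialization} and Example \ref{examples}.
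\end{proof}

\section{On normal forms and the theorems of Moser and Weinstein}

One could hope to repair Darboux's theorem by allowing a model which depends on finitely many parameters. This is impossible.

\begin{corollary}\label{nomodels}
Let $n\geq2$. Given a family of symplectic varieties of dimension $2n$, parametrized by an algebraic variety, there is a form $\om_B$ which is \'etale equivalent to no member of the family.
\end{corollary}

\begin{proof}
Let the family be defined over a countable field $k_0$, and let $m$ be the dimension of its base. Take $B=b(h_1,h_2)\,dh_1\wedge dh_2$, where the polynomial $b$ has $m+n+1$ coefficients which are algebraically independent over $k_0$. Suppose that $\om_B$ is \'etale equivalent to a member of the family. This member is defined over a countable field $k_1$ of transcendence degree at most $m$ over $k_0$. Then $\om_{\sigma B}$ is \'etale equivalent to $\om_B$ for every $\sigma\in\operatorname{Aut}(\C/k_1)$. By Theorem \ref{main2}, all the forms $\sigma B$ lie in one orbit of $\C^n\rtimes GL_n(\Q)$, hence in a countable union of varieties of dimension at most $n$.

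On the other hand, $n+1$ of the coefficients of $b$ are algebraically independent over $k_1$. Their conjugates fill a subset of full measure in $\C^{n+1}$, a contradiction.
\end{proof}

The same examples show that two classical companions of Darboux's theorem have no algebraic version, even for exact forms. Moser's theorem \cite{Moser} trivializes paths of cohomologous symplectic forms. The polynomial symplectic forms
$$
dx_1\wedge dy_1+dx_2\wedge dy_2+\lambda\,d(x_1y_1)\wedge d(x_2y_2),\qquad\lambda\in\C,
$$
are all exact. By Theorem \ref{main2}, two of them are \'etale equivalent if and only if their parameters differ by a factor in $\Q^*$.

Weinstein's theorem \cite{Weinstein} identifies a neighbourhood of a Lagrangian submanifold with a neighbourhood of the zero section of its cotangent bundle. The subspace $x_1=\dots=x_n=0$ is Lagrangian for every $\om_B$, and its cotangent bundle is the standard $\C^{2n}$. For $B\neq0$ there is no such identification in the \'etale topology.

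\begin{remark}
The form $\om_{\mathrm{quad}}$ is also a polynomial symplectic form on $\mathbb R^{2n}$. A semialgebraic function on an open set is analytic and algebraic on a smaller one. Hence $\om_{\mathrm{quad}}$ has no semialgebraic Darboux chart on any non-empty open subset of $\mathbb R^{2n}$.
\end{remark}

\begin{remark}\label{open}
We do not know whether every exact $2$-form on an algebraic surface is \'etale standard. By Theorem \ref{main1} this holds for polynomial forms on the plane. The forms $\om_B$ give no information here, since $B=0$ when $n=1$.
\end{remark}

\end{document}
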